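\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Motivic zeta functions, Hilbert schemes, and sums of squares}
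\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
We begin with the definition of the motivic zeta function of a Calabi--Yau variety. Put $K=\C((t))$ and $K(d)=\C((t^{1/d}))$. If $W$ is a smooth proper $K$-variety with a volume form $\eta$, its zeta function is the series
$$Z_W(T)=\sum_{d>0}\Big(\int_{W\otimes K(d)}|\eta|\Big)T^d$$
over the localized Grothendieck ring $\M$ of complex varieties. It is a rational function whose denominator is a product of factors $1-\LL^aT^b$. The quotients $a/b$ that cannot be removed from the denominator are its poles. The monodromy property of Halle and Nicaise \cite{HN} asks that $\exp(2\pi i s)$ be a monodromy eigenvalue of $W$ for every pole $s$. Any normal crossings model provides candidates for the poles, and the difficulty is to decide which of them survive.

A basic family of examples in higher dimension consists of the Hilbert schemes $X^{[n]}$ of points on a K3 surface $X$ over $K$. Pagano \cite{Pa} showed that every pole of $Z_{X^{[n]}}$ is a sum of $n$ poles of $Z_X$, and deduced that the monodromy property passes from $X$ to $X^{[n]}$. He left open the converse question \cite[\S7.2.1]{Pa}: is every such sum a pole, or can there be cancellation? He expected all sums to be poles for very general $X$.

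In this article we show that cancellation occurs, and that in a Lefschetz degeneration it removes almost all the candidates. Suppose that $X$ has a regular projective model with trivial canonical sheaf, whose special fiber has $\nu\geq1$ nodes and no other singularities. For a generator of that sheaf, the poles of $Z_X$ are $0$ and $-1/2$, so the sums of $n$ poles are the numbers $-j/2$ with $0\leq j\leq n$. We prove that
\begin{quote}
\emph{such a number $-j/2$ is a pole of $Z_{X^{[n]}}$ if and only if $j$ is a sum of $\nu$ squares of integers}
\end{quote}
(Corollary \ref{squares}). For one node, only $\lfloor\sqrt n\rfloor+1$ of the $n+1$ candidates are poles. Theorem \ref{nodes} determines the poles for every smoothing of a nodal K3 surface. Theorem \ref{ade} treats other rational double points, where the sum of squares is replaced by the quadratic form of the root lattice.

For $n=2$ our result disagrees with a computation reported in \cite[\S7.2]{Pa}, which finds three poles for a quartic surface degenerating to a surface with one node. We find two. For this reason we give two independent checks of that case in Subsection \ref{square}. Our proofs do not rely on the results of \cite{Pa}.

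The argument has two steps. The first is a version of G\"ottsche's formula \cite{Go} for motivic integrals (Theorem \ref{product}):
$$\sum_{n\geq0}\Big(\int_{X^{[n]}}|\omega^{[n]}|\Big)u^n=
\Exp\Big(\sum_{e\geq1}\LL^{e-1}\Big(\int_{X\otimes K(e)}|\omega|\Big)\big/\mu_e\cdot u^e\Big).$$
We obtain it from the weak N\'eron models of Hilbert schemes introduced by Pagano. The quotient by the Galois group $\mu_e$ is essential for the cancellation. The second step evaluates the right hand side on jet spaces. Each singular point of the special fiber contributes an infinite product. For a node it is Jacobi's triple product, and for a point of type $A_r$ it is a specialization of Macdonald's product for an affine root system \cite{Ma}. These products are theta series, and their vanishing coefficients are the missing poles. Theta series of root lattices also appear, in a different way, in the Euler characteristics of the Hilbert schemes of the singular surface itself \cite{To,GNS,Na}.

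The paper is organized as follows. Section \ref{prel} collects what we need on Grothendieck rings, motivic integrals and poles. In Section \ref{fixed} we express motivic integrals in terms of fixed loci over a ramified extension. The product formula is proved in Section \ref{prodsec} and evaluated for rational double points in Section \ref{rdp}. Section \ref{app} contains the results on poles.

\section{Preliminaries}\label{prel}
\subsection{Notation and conventions}
We put $R=\C[[t]]$ and $R(d)=\C[[t^{1/d}]]$. For a $K$-variety $W$ we write $W(d)=W\otimes_KK(d)$, and we use the same letter for a differential form and its base change. Special fibers carry the subscript $0$. The Galois group of $K(de)/K(d)$ is identified with $\mu_e$, and $\{a\}$ is the fractional part of $a$.

Let $g$ be an automorphism of finite order of a complex vector space, with eigenvalues $\exp(2\pi i a_j)$, where $0\leq a_j<1$. Its \emph{age} is $\sum_ja_j$. If $g$ acts on a smooth variety, the age on the tangent spaces is a locally constant function $\age(g)$ on the fixed locus.

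For a smooth quasi-projective surface $Y$ over a field or a discrete valuation ring, $Y^{[n]}$ is the Hilbert scheme of $n$ points. It is smooth over the base, and the reduced subschemes are dense in each fiber \cite{Fo}. A volume form $\omega$ on $Y$ induces a volume form $\omega^{[n]}$ on $Y^{[n]}$, whose pullback to the space of $n$ distinct ordered points is $\bigwedge_i\mathrm{pr}_i^*\omega$.

\subsection{Grothendieck rings and powers}
Let $\M=K_0(Var_\C)[\LL^{-1}]$. Adjoining all rational powers of $\LL$ gives a ring $\M'$, which is free over $\M$ with basis $\LL^a$, $a\in\Q\cap[0,1)$. For a variety $S$ and a constructible function $w:S\to\Q$, we put
$$[S;w]=\sum_{a\in\Q}[w^{-1}(a)]\,\LL^a\in\M'.$$
We use the same notation in the equivariant ring $\M^{\mu_e}$, in which a linear action on an affine factor may be replaced by the trivial action. Taking orbit spaces defines an $\M$-linear map $\M^{\mu_e}\to\M$, $a\mapsto a/\mu_e$ \cite[Lemma 5.1]{Lo}.

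There is a unique homomorphism $a\mapsto\zeta_a(u)$ from the additive group of $\M'$ to $1+u\M'[[u]]$ such that $\zeta_{[S]}(u)=\sum_n[\Sym^nS]u^n$ for quasi-projective $S$, and $\zeta_{\LL^ca}(u)=\zeta_a(\LL^cu)$ for $c\in\Q$. This rests on Totaro's lemma \cite[Lemma 4.4]{Go}. The map
$$\Exp\Big(\sum_{e\geq1}a_eu^e\Big)=\prod_{e\geq1}\zeta_{a_e}(u^e)$$
is an isomorphism from $u\M'[[u]]$ to $1+u\M'[[u]]$. It commutes with the substitutions $u\mapsto\LL^cu^l$, and $\Exp(-\LL^cu^e)=1-\LL^cu^e$. Powers are defined by $\Exp(A)^b=\Exp(bA)$.

Gusein-Zade, Luengo and Melle-Hern\'andez \cite{GLM1,GLM2} gave the following description of these powers.
\begin{itemize}
\item[(P)] The coefficient of $u^n$ in $\big(1+\sum_{r\geq1}[A_r;w]u^r\big)^{[S]}$ is $[C_n;w]$. Here $C_n$ parametrizes finite subsets of $S$ in which every point is labelled by a point of some $A_r$, the indices $r$ adding up to $n$. The weight of a labelled subset is the sum of the weights of its labels.
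\end{itemize}
To include the weights, one applies their theorem with a second variable that records $w$, and then substitutes a root of $\LL$ for that variable.

\subsection{Motivic integrals and poles}
Let $W$ be a smooth proper $K$-variety with a volume form $\eta$. A \emph{weak N\'eron model} of $W(e)$ is a smooth separated $R(e)$-scheme $\cU$ of finite type with generic fiber $W(e)$, such that all $K(e)$-points extend to sections. The smooth locus of a regular proper model is an example. The order of $\eta$ is a locally constant function on $\cU_0$. If the Galois action extends to $\cU$, then
$$\int_{W(e)}|\eta|=[\cU_0;-\ord\eta]\in\M^{\mu_e}.$$
This element does not depend on $\cU$; see \cite{LS}, and \cite{Ha2,HN} for the group action. All our models will be quasi-projective. In the coefficients of $Z_W(T)$ we forget the action.

\begin{definition}
A rational number is a pole of $Z\in\M[[T]]$ if it belongs to every set $\mathcal S\subset\Q$ such that $Z$ lies in the ring generated by $\M[T]$ and the series $(1-\LL^aT^b)^{-1}$ with $a\in\Z$, $b\geq1$ and $a/b\in\mathcal S$.
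\end{definition}

Let $P:\M\to\Z[x^{\pm1}]$ be the virtual Poincar\'e polynomial, so that $P(\LL)=x^2$. For a non-empty variety its leading coefficient is positive. The Euler characteristic $\chi$ is a specialization of $P$.

\begin{lemma}\label{poles}
Let $H\geq1$ be an integer and let $\mathcal S\subset\frac1H\Z$ be finite. Suppose that the coefficients of $Z=\sum_{d>0}v_dT^d$ satisfy
$$v_{d+Hi}=\sum_{s\in\mathcal S}a_{s,d}\,\LL^{sHi}\qquad(1\leq d\leq H,\ i\geq0).$$
Then all poles of $Z$ lie in $\mathcal S$. If $a_{s,d}=0$ for all $d$, then $s$ is not a pole. If $P(a_{s,d})\neq0$ for some $d$, then $s$ is a pole.
\end{lemma}
\begin{proof}
The first two assertions follow from
$$Z=\sum_{s\in\mathcal S}\frac{\sum_{d=1}^Ha_{s,d}T^d}{1-\LL^{sH}T^H}.$$
Apply $P$. Under the last hypothesis, the numerator of the term with index $s$ is $T$ times a non-zero polynomial of degree less than $H$. The denominators are pairwise coprime. Hence $P(Z)$ has a pole at $T=\xi x^{-2s}$ for some root of unity $\xi$. A polynomial $1-x^{2a}T^b$ can vanish there only if $a/b=s$.
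\end{proof}

Every pole found below is detected by $P$, and every cancellation takes place in $\M$. So our results are unchanged if one replaces $\M$ by its dimensional completion or by the Hodge realization.

\section{Weak N\'eron models and fixed loci}\label{fixed}
Fix $N\geq1$ and put $\tau=t^{1/N}$. Let $G$ be the Galois group of $K(N)/K$, and let $g$ be the generator with $g^*\tau=\exp(-2\pi i/N)\tau$. Actions of $G$ on $R(N)$-schemes are always compatible with the action on $R(N)$.

\begin{lemma}\label{coord}
Let $G$ act on a smooth quasi-projective scheme of relative dimension $m$ over $R(N)$ or over $\C$. Every closed point $p$ of the special fiber has a $G$-stable open neighborhood with an \'etale map to $\A^m$ whose components are eigenfunctions of $G$.
\end{lemma}
\begin{proof}
Choose a basis of the cotangent space of the special fiber at $p$ consisting of eigenvectors of the stabilizer of $p$, and extend their characters to $G$. On a $G$-stable affine neighborhood, lift each basis vector to a function whose differential vanishes at the other points of the orbit. Project this function to the eigenspace of the chosen character. The resulting functions have independent differentials at $p$, and hence along the orbit.
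\end{proof}

The next proposition uses Edixhoven's method of Weil restriction \cite{Ed}. The relation with the fixed locus was studied by Hartmann \cite{Ha1}; we also keep track of the volume form.

\begin{prop}\label{descent}
Let $W$ be a smooth proper $K$-variety with a volume form $\eta$, and let $\cW$ be a smooth quasi-projective $G$-equivariant $R(N)$-model of $W(N)$. Let $e$ divide $N$, and suppose that every $K(e)$-point of $W$ extends to a section of $\cW$. Then
$$\int_{W(e)}|\eta|=\Big[\cW_0^{g^e};\ \age(g^e)-\frac eN\ord\eta\Big]\quad\text{in }\M^{\mu_e},$$
where the order is taken on $\cW$.
\end{prop}
\begin{proof}
Let $\cW^\natural$ be the fixed locus of $g^e$ in the Weil restriction of $\cW$ to $R(e)$. It is smooth and quasi-projective over $R(e)$, and its generic fiber is $W(e)$ \cite[\S\S2--4]{Ed}. Its sections are the $g^e$-invariant sections of $\cW$. So it is a $\mu_e$-equivariant weak N\'eron model.

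Put $N'=N/e$. For a $\C$-algebra $A$, the $A$-points of $\cW_0^\natural$ are the $g^e$-invariant points of $\cW(A[\tau]/\tau^{N'})$. Reduction modulo $\tau$ therefore defines an equivariant morphism $\cW_0^\natural\to\cW_0^{g^e}$.

Near a point of $\cW_0^{g^e}$, choose an open subscheme $\cU$ and coordinates $x_1,\dots,x_m$ as in Lemma \ref{coord}. There are unique integers $0\leq a_j<N'$ such that $y_j=\tau^{-a_j}x_j$ is invariant under $g^e$. The $y_j$ are coordinates on $(\A^m)^\natural\cong\A^m_{R(e)}$, and hence \'etale coordinates on $\cU^\natural$. Infinitesimal liftings along $\cU\to\A^m$ exist and are unique, so
$$\cU_0^\natural\cong\cU_0^{g^e}\times\A^c.$$
The coordinates on $\A^c$ are the $y_j$ with $a_j\neq0$, and $\mu_e$ acts on them by characters.

If $\eta$ is a unit times $\tau^b\,dx_1\wedge\dots\wedge dx_m$, then its order on $\cU^\natural$ is $(b+\sum_ja_j)/N'$. The eigenvalues of $g^e$ on the tangent space are $\exp(-2\pi ia_j/N')$, so that
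$$c-\frac{b+\sum_ja_j}{N'}=\age(g^e)-\frac b{N'}.$$
Summing over a $G$-stable partition of $\cW_0^{g^e}$ gives the formula.
\end{proof}

Now let $X$ be a smooth projective surface over $K$ with a volume form $\omega$. Let $\cY$ be the smooth locus of a $G$-equivariant regular projective model of $X(N)$. Put $Y=\cY_0$ and $b=-\frac1N\ord\omega:Y\to\Q$. For any locally constant function $b$ on $Y$, we define $b^{[n]}$ on $Y^{[n]}$ by summing $b$ over the points of a subscheme, with multiplicities. The use of $\cY^{[n]}$ in the following corollary is due to Pagano \cite{Pa}.

\begin{corollary}\label{hilb}
If $n!$ divides $N$, then
$$\int_{X^{[n]}}|\omega^{[n]}|=\big[(Y^{[n]})^g;\ \age(g)+b^{[n]}\big],$$
and for $1\leq e\leq n$,
$$\Big(\int_{X(e)}|\omega|\Big)\big/\mu_e=\big[Y^{g^e}/G;\ \age(g^e)+eb\big].$$
\end{corollary}
\begin{proof}
The second formula is Proposition \ref{descent} for $\cY$. For the first, let $Z\subset X$ have length $n$. Its residue fields have degree at most $n$ over $K$, so $Z\otimes K(N)$ is supported at rational points, and these extend to sections of $\cY$. The closure of $Z\otimes K(N)$ in the projective model is finite and flat over $R(N)$, and it is supported on these sections. It is therefore a section of $\cY^{[n]}$, and Proposition \ref{descent} applies. The order of $\omega^{[n]}$ is locally constant, so it can be computed at reduced subschemes. There it equals $-Nb^{[n]}$.
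\end{proof}

\section{A product formula for Hilbert schemes}\label{prodsec}
We have to compute the fixed loci in Corollary \ref{hilb}, weighted by age. The answer is the one suggested by the McKay correspondence \cite{Ba}, but we need it in $\M'$ and not only in a completion. We treat the plane first. The proof uses the relation between Hilbert schemes and Bhargava's mass formula \cite{Bh} found by Wood and Yasuda \cite{WY}.

\begin{lemma}\label{plane}
Let $\varphi$ be a diagonal automorphism of finite order of $\A^2$. Then
$$\sum_{n\geq0}\big[((\A^2)^{[n]})^\varphi;\age(\varphi)\big]u^n=
\prod_{e\geq1}\big(1-\LL^{e-1+\age(\varphi^e)+\dim(\A^2)^{\varphi^e}}u^e\big)^{-1}.$$
\end{lemma}
\begin{proof}
Let the eigenvalues of $\varphi$ be $\exp(-2\pi i\alpha)$ and $\exp(-2\pi i\beta)$, with $\alpha,\beta\in\frac1N\Z$. The exponent of $\LL$ on the right is $e+1-\{e\alpha\}-\{e\beta\}$.

Fix $n$. The fixed locus of $\varphi$ in $(\A^2)^{[n]}$ is smooth. A general one-parameter subgroup of the diagonal torus with positive weights acts on it with finitely many fixed points. All limits at $0$ exist, because the Hilbert--Chow morphism is proper. By the Bia{\l}ynicki-Birula decomposition, every component is a disjoint union of affine spaces. Hence the coefficient of $u^n$ on the left is $p_n(\LL^{1/N})$ for some $p_n\in\Z[x]$. Spreading out the decomposition, we find arbitrarily large finite fields $\F_q$, of characteristic greater than $n$ and with $q\equiv1\bmod N$, over which the number of fixed points, weighted by $q^{\age(\varphi)}$, is $p_n(q^{1/N})$. It suffices to compute these numbers.

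Put $E=\F_q((t))$, with the valuation normalized by $v(t)=1$. Let $B_n$ be the set of $E$-points of $(\A^2)^{[n]}$ whose geometric support lies in the region $v(y_1)\geq-\alpha$, $v(y_2)\geq-\beta$. We measure it with the form $(dy_1\wedge dy_2)^{[n]}$. The points of $B_n$ are exactly those that extend to the Hilbert scheme of the plane over $\F_q[[\tau]]$ with coordinates $x_1=t^\alpha y_1$ and $x_2=t^\beta y_2$. On the special fiber of this plane, $g$ acts as $\varphi$. The local computation in the proof of Proposition \ref{descent} is valid over $\F_q$. Since each residue disc of a smooth model of dimension $2n$ has measure $q^{-2n}$, it gives
\begin{equation}\label{weil}
\vol(B_n)=q^{n(\alpha+\beta-2)}p_n(q^{1/N}).
\end{equation}

We compute the same volume in another way. The non-reduced subschemes have measure zero. The reduced ones with coordinate ring isomorphic to a given \'etale $E$-algebra $A$ form the quotient of a subset of full measure in $A^2$ by the free action of $\Aut(A)$. The measure pulls back to the Haar measure on $A^2$ that gives $\mathcal O_A^2$ the mass $|\mathrm{disc}(A/E)|$.

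A field of degree at most $n$ over $E$ is tamely ramified. If it has ramification index $e$ and residue degree $f$, its discriminant has absolute value $q^{-f(e-1)}$, so our region in $A^2$ has measure $q^{f(1-e+\lfloor e\alpha\rfloor+\lfloor e\beta\rfloor)}$. There are $e$ such fields in a separable closure of $E$. Hence the sum of $1/|\Aut(A)|$ over their isomorphism classes is $1/f$. Decomposing \'etale algebras into fields, we see that $\vol(B_n)$ is the coefficient of $z^n$ in
$$\exp\Big(\sum_{e,f\geq1}\frac1f\,q^{f(1-e+\lfloor e\alpha\rfloor+\lfloor e\beta\rfloor)}z^{ef}\Big)
=\prod_{e\geq1}\big(1-q^{1-e+\lfloor e\alpha\rfloor+\lfloor e\beta\rfloor}z^e\big)^{-1}.$$
Now substitute $z=q^{2-\alpha-\beta}u$ and compare with \eqref{weil}.
\end{proof}

\begin{prop}\label{orbifold}
Let a finite cyclic group $G=\langle g\rangle$ act on a smooth quasi-projective complex surface $Y$, and let $b:Y\to\Q$ be locally constant and $G$-invariant. Then
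$$\sum_{n\geq0}\big[(Y^{[n]})^g;\age(g)+b^{[n]}\big]u^n=
\Exp\Big(\sum_{e\geq1}\LL^{e-1}\big[Y^{g^e}/G;\age(g^e)+eb\big]u^e\Big).$$
\end{prop}
\begin{proof}
For $\varphi$ as in Lemma \ref{plane}, let $H_r^\varphi$ be the variety of $\varphi$-invariant subschemes of length $r$ supported at the origin. Put
$$P_\varphi(u)=\sum_{r\geq0}[H_r^\varphi;\age(\varphi)]u^r,$$
where the age is taken on $(\A^2)^{[r]}$.

Partition $Y$ into $G$-stable locally closed subsets $S$ on which the function $b$, the length $l$ of the orbits, and the eigenvalues of $g^l$ on the tangent plane are constant. We may assume that $S$ lies in the domain of an \'etale map $\psi$ as in Lemma \ref{coord}. This map is equivariant for a diagonal action of $G$ on $\A^2$. Let $\varphi_S$ be the action of $g^l$ on $\A^2$.

Consider the pairs $(p,Z)$, where $p\in S$ and $Z$ is a $g^l$-invariant subscheme of length $r$ supported at $p$. The map $(p,Z)\mapsto(p,\psi(Z)-\psi(p))$ identifies them, equivariantly, with the points of $S\times H_r^{\varphi_S}$. The group $G/\langle g^l\rangle$ acts freely on $S$, and it acts on $H_r^{\varphi_S}$ through the torus $\G_m^2/\langle\varphi_S\rangle$. Torsors under this torus are Zariski locally trivial, and the torus preserves the age. So, after refining the partition,
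$$(S\times H_r^{\varphi_S})/G\cong(S/G)\times H_r^{\varphi_S}$$
over $S/G$, compatibly with ages.

The tangent space to the Hilbert scheme at $Z\sqcup gZ\sqcup\dots\sqcup g^{l-1}Z$ is the sum of $l$ spaces of dimension $2r$, permuted cyclically by $g$. An eigenvalue $\exp(2\pi ia)$ of $g^l$ on the first of them, with $0\leq a<1$, gives the eigenvalues $\exp(2\pi i(a+j)/l)$ of $g$, for $0\leq j<l$. These contribute $a+(l-1)/2$ to the age. The age of $g$ is therefore $\age(\varphi_S)+r(l-1)$. By (P), the left hand side of the proposition equals
\begin{equation}\label{strata}
\prod_SP_{\varphi_S}\big(\LL^{l-1+lb}u^l\big)^{[S/G]}.
\end{equation}

We claim that
\begin{equation}\label{punctual}
P_\varphi(u)=\Exp\Big(\sum_{e\geq1}\LL^{e-1+\age(\varphi^e)}u^e\Big).
\end{equation}
If this holds for $\varphi_S$, then the factor of $S$ in \eqref{strata} is
$$\Exp\Big([S/G]\sum_{l\mid e}\LL^{e-1+\age(g^e)+eb}u^e\Big).$$
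Since $Y^{g^e}$ is the union of the strata with $l\mid e$, the claim implies the proposition.

We prove the claim by induction on the order of $\varphi$. Take $Y=\A^2$, $G=\langle\varphi\rangle$ and $b=0$. In this case the proposition is Lemma \ref{plane}, because the quotient of $\A^j$ by a finite diagonal group has class $\LL^j$. The strata with $l>1$ satisfy \eqref{punctual} by induction. The other strata have $\varphi_S=\varphi$, and their union is a linear subspace, say of dimension $j$. Comparing with \eqref{strata}, we find that the two sides of \eqref{punctual} have the same $\LL^j$-th power. Since $\Exp$ is bijective and $\LL$ is invertible, they are equal.
\end{proof}

\begin{theorem}[Product formula]\label{product}
Let $X$ be a smooth projective surface over $K$ with a volume form $\omega$. In $\M[[u]]$ we have
$$\sum_{n\geq0}\Big(\int_{X^{[n]}}|\omega^{[n]}|\Big)u^n=
\Exp\Big(\sum_{e\geq1}\LL^{e-1}\Big(\int_{X(e)}|\omega|\Big)\big/\mu_e\cdot u^e\Big).$$
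\end{theorem}
\begin{proof}
To compare the coefficients of $u^n$, take $N=n!$ and combine Corollary \ref{hilb} with Proposition \ref{orbifold}.
\end{proof}

\section{Computation for rational double points}\label{rdp}
\subsection{The local series}
Let $f$ be one of the following polynomials. It has degree $h$ for the weights $w_1,w_2,w_3$ of $x,y,z$, and $w_1+w_2+w_3=h+1$. The weights define an action of $\G_m$ on $\{f=0\}\setminus\{0\}$ with quotient $\mathbb P^1$. The last column lists the orders $o$ of the stabilizers of the special orbits; the other orbits are free. In every case $\sum(o-1)=r-1$, where $r$ is the rank.
$$\begin{array}{lllll}
\text{type}&f&\text{weights}&h&\text{stabilizers}\\ \hline
A_r&xy+z^{r+1}&1,\,r,\,1&r+1&r\\
D_r&x^{r-1}+xy^2+z^2&2,\,r-2,\,r-1&2r-2&2,\,2,\,r-2\\
E_6&x^4+y^3+z^2&3,\,4,\,6&12&2,\,3,\,3\\
E_7&x^3y+y^3+z^2&4,\,6,\,9&18&2,\,3,\,4\\
E_8&x^5+y^3+z^2&6,\,10,\,15&30&2,\,3,\,5
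\end{array}$$
We write $\kappa=1+r\LL$ for the class of the exceptional curve of the minimal resolution of $\{f=0\}$.

For $M\geq1$, let $\mathcal X_M$ be the variety of jets $\gamma\in(\tau\C[\tau]/\tau^{M+1})^3$ with $f(\gamma)\equiv\tau^M$. The group $\mu_M$ acts on it by rescaling $\tau$. Put $\lambda_M=\LL^{-2M}[\mathcal X_M]\in\M^{\mu_M}$.

For rational $\rho>0$, let $V_\rho\subset\A^3$ be spanned by the coordinate axes with $\rho w_i\in\Z$. We let $\xi\in\mu_M$ act on the $i$-th of these axes by $\xi^{\rho w_i}$. Put
$$S_\rho=(V_\rho\setminus\{0\})\cap\{f=0\},\qquad F_\rho=V_\rho\cap\{f=1\},\qquad
\delta(\rho)=\lfloor\rho h\rfloor-\sum_i\lfloor\rho w_i\rfloor.$$

\begin{lemma}\label{jets}
In $\M^{\mu_M}$ we have
$$\lambda_M=\sum_{0<\rho<M/h}[S_\rho]\LL^{\delta(\rho)}+[F_{M/h}]\LL^{\delta(M/h)}.$$
\end{lemma}
\begin{proof}
Stratify $\mathcal X_M$ by $\rho=\min_i\ord(\gamma_i)/w_i$. We have $\rho\leq M/h$, since $f(\gamma)$ has order at least $\rho h$. The coefficients of $\tau^{\rho w_i}$ in $\gamma_i$ form a point $c\in V_\rho\setminus\{0\}$, and there are $3M-\sum_i\lfloor\rho w_i\rfloor$ higher coefficients. If $\rho=M/h$, the only condition on $\gamma$ is $f(c)=1$. This gives the last term.

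If $\rho<M/h$, we need $f(c)=0$, and we get one equation for the coefficient of each $\tau^l$ with $\rho h<l\leq M$. Partition $S_\rho$ according to the first index $i$ with $\partial_if(c)\neq0$. Then $\partial_if(\gamma)$ has order exactly $\rho(h-w_i)$, so this number is an integer. The $l$-th equation is linear in the coefficient of $\tau^{l-\rho(h-w_i)}$ in $\gamma_i$, with leading coefficient $\partial_if(c)$, and it does not involve higher coefficients of $\gamma_i$. The equations therefore eliminate $M-\lfloor\rho h\rfloor$ variables. The remaining $2M+\delta(\rho)$ higher coefficients are free, and $\mu_M$ acts on them by characters.
\end{proof}

\begin{definition}\label{theta}
For $m,e\geq1$, we restrict the action on $\lambda_{me}$ to $\mu_e\subset\mu_{me}$, and put
$$c_{m,e}=\lambda_{me}/\mu_e-\kappa,\qquad
\Theta_{f,m}(u)=\Exp\Big(\sum_{e\geq1}\LL^{e-1}c_{m,e}u^e\Big).$$
\end{definition}

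\begin{lemma}\label{period}
We have $[S_\rho/\mu_e]=[S_\rho]$, and for every integer $J\geq0$,
\begin{equation}\label{sum}
\sum_{0<\rho\leq J}[S_\rho]\LL^{\delta(\rho)}=(1-\LL^{-J})\kappa.
\end{equation}
Moreover, $\Theta_{f,m+h}(u)=\Theta_{f,m}(\LL^{-1}u)$.
\end{lemma}
\begin{proof}
The weights on $V_\rho$ are divisible by the denominator of $\rho$. Dividing them by it gives an action of $\G_m$ on $S_\rho$ with finite stabilizers, through which $\mu_e$ acts. Hence $[S_\rho]$ and $[S_\rho/\mu_e]$ are both equal to $(\LL-1)[S_\rho/\G_m]$.

For $0<\rho<1$, the variety $S_\rho$ is the union of the special orbits fixed by $\exp(2\pi i\rho)$. At a point of such an orbit, this element has eigenvalue $1$ along the orbit and eigenvalue $\exp(2\pi i\rho h)$ on the normal line to $\{f=0\}$. Since $\sum_iw_i=h+1$, its third eigenvalue is $\exp(2\pi i\rho)$. Thus $\sum_i\{\rho w_i\}=\{\rho h\}+\rho$, which means that $\delta(\rho)=0$. It follows that
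$$\sum_{0<\rho\leq1}[S_\rho]\LL^{\delta(\rho)}=(r-1)(\LL-1)+(\LL^2-1)\LL^{-1}=(1-\LL^{-1})\kappa.$$
As $S_{\rho+1}=S_\rho$ and $\delta(\rho+1)=\delta(\rho)-1$, we obtain \eqref{sum}.

Replacing $m$ by $m+h$ increases $me/h$ by $e$, and does not change the $\mu_e$-variety $F_{me/h}$. By Lemma \ref{jets} and \eqref{sum} with $J=e$, we get $c_{m+h,e}=\LL^{-e}c_{m,e}$. This proves the last assertion.
\end{proof}

\subsection{The global series}\label{setup}
Let $\cX$ be a flat projective $R$-scheme whose generic fiber $X$ is a K3 surface. We assume that its special fiber $X_0$ is smooth outside points $p_1,\dots,p_\nu$, and that
$$\widehat{\mathcal O}_{\cX,p_i}\cong R[[x,y,z]]/(f_i-t^{k_i}),$$
where $f_i$ is a polynomial from the table and $k_i\geq1$. At a node of $X_0$ the local ring always has this form, by the Morse lemma. Let $\omega$ be a generator of the relative dualizing sheaf, and let $\widetilde X_0$ be the minimal resolution of $X_0$.

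\begin{theorem}\label{factor}
For every $d\geq1$,
$$\sum_{n\geq0}\Big(\int_{X^{[n]}(d)}|\omega^{[n]}|\Big)u^n=
\Big(\sum_{n\geq0}[\widetilde X_0^{[n]}]u^n\Big)\prod_{i=1}^\nu\Theta_{f_i,dk_i}(u).$$
\end{theorem}
\begin{proof}
We compute $\int_{X(de)}|\omega|$ on the smooth locus of the functorial resolution \cite{Te} of $\cX\otimes R(de)$. The smooth part of $X_0$ contributes its own class, with trivial action. The resolution commutes with completion, and a generator of the dualizing sheaf is unique up to a unit. So the contribution of $p_i$, with its $\mu_e$-action, equals the contribution of the origin of the hypersurface $f_i=\tau^M$ with the form $dx\wedge dy\wedge dz/df_i$. Here $\tau=t^{1/de}$ and $M=dek_i$.

By a result of Nicaise and Sebag \cite[Lemma 9.9]{NS}, made equivariant by Hartmann \cite{Ha2}, this local integral is $\LL^{-2M}[\mathcal X_M]=\lambda_M$. (The normalization in \cite{NS} differs from ours by a factor $\LL^{-2}$.) Hence
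$$\Big(\int_{X(de)}|\omega|\Big)\big/\mu_e=[\widetilde X_0]+\sum_{i=1}^\nu c_{dk_i,e},$$
where the $i$-th summand is formed with $f_i$. Now apply Theorem \ref{product} over $K(d)$. The term $[\widetilde X_0]$ produces the first factor, by Proposition \ref{orbifold} for the trivial group.
\end{proof}

\subsection{Theta series}
Let $\Lambda_h=\{\beta\in\Z^h\mid\sum_i\beta_i=0\}$ be the root lattice of type $A_{h-1}$. For $\beta\in\Lambda_h$, let $\varepsilon(\beta)$ be the sign of the map $i\mapsto i+\beta_i$ on $\Z/h$ if this map is a permutation, and $0$ otherwise. Macdonald's identity of type $A_{h-1}$ \cite{Ma}, written in the principal grading, states that
\begin{equation}\label{macdonald}
\prod_{l\geq1}(1-Q^{hl})^{h-1}\prod_{\substack{1\leq i,j\leq h\\ i\neq j}}\ \prod_{\substack{e\geq1\\ e\equiv j-i\ (h)}}\Big(1-\frac{y_i}{y_j}Q^e\Big)
=\sum_{\beta\in\Lambda_h}\varepsilon(\beta)\,y^\beta Q^{|\beta|^2/2}.
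\end{equation}
For $h=2$ this is Jacobi's triple product identity.

\begin{theorem}\label{typeA}
Let $f=xy+z^h$, and put $Q=\LL^{1-m/h}u$.
\begin{enumerate}
\item Suppose that $m$ is prime to $h$, and let $\pi(i)\in\{1,\dots,h\}$ be congruent to $mi$ modulo $h$. Then
$$\Theta_{f,m}(u)=\sum_{\beta\in\Lambda_h}\varepsilon(\beta)\,\LL^{-\sum_i\beta_i\pi(i)/h}\,Q^{|\beta|^2/2}.$$
\item If $h\mid m$, then $\Theta_{f,m}=1$. Otherwise, with $b=\gcd(m,h)$, the series $\Theta_{f,m}$ is the $b$-th power of the series for the pair $(h/b,m/b)$.
\end{enumerate}
In particular, for every $m$ the coefficient of $u^j$ in $\Theta_{f,m}$ vanishes unless $2j=|\beta|^2$ for some $\beta\in\Lambda_h$.
\end{theorem}
\begin{proof}
Write $me=hJ+a$ with $0\leq a<h$, and put $b=\gcd(m,h)$. Suppose first that $a\neq0$. Then $F_{me/h}$ is empty. The values $\rho\in(0,a/h)$ with $S_\rho\neq\emptyset$ are the numbers $i/(h-1)$ with $1\leq i<a$, and each of these $S_\rho$ is a copy of $\G_m$. By Lemmas \ref{jets} and \ref{period},
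$$c_{m,e}=\LL^{-J}\big((a-1)(\LL-1)-\kappa\big)=-\LL^{-J}\big((h-a)\LL+a\big).$$

Now suppose that $a=0$. The group $\mu_e$ acts on $F_J=\{xy+z^h=1\}$ through the homomorphism $\xi\mapsto\xi^J$ to $\G_m$, whose image has order $h/b$. The open set $x\neq0$ and its quotient are both isomorphic to $\G_m\times\A^1$. The complement consists of $h$ lines, which the image permutes freely. Hence $[F_J/\mu_e]=\LL^2+(b-1)\LL$, and
$$c_{m,e}=\LL^{-J}\big([F_J/\mu_e]-[S_J]-\kappa\big)=-(h-b)\LL^{1-J}.$$

Writing $a(e)$ for the residue of $me$ modulo $h$, we obtain
$$\Theta_{f,m}=\prod_{a(e)=0}(1-Q^e)^{h-b}\prod_{a(e)\neq0}\big(1-\LL^{a(e)/h}Q^e\big)^{h-a(e)}\big(1-\LL^{a(e)/h-1}Q^e\big)^{a(e)}.$$
Dividing $m$ and $h$ by $b$ divides $a(e)$ by $b$ and leaves $Q$ unchanged. This proves (2).

Let $b=1$ and $h\nmid e$. Among the $h$ pairs $(i,j)$ with $j-i\equiv e\bmod h$, the difference $\pi(j)-\pi(i)$ equals $a(e)$ for $h-a(e)$ pairs, and $a(e)-h$ for the others. So our product is the left hand side of \eqref{macdonald} with $y_i=\LL^{-\pi(i)/h}$. This proves (1). The last assertion follows because $\Lambda_h$ contains the orthogonal sum of $b$ copies of $\Lambda_{h/b}$.
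\end{proof}

For the other types we only need the Euler characteristic.

\begin{lemma}\label{euler}
Suppose that $h$ is even. Then
$$\chi(\Theta_{f,h/2})=\Big(\sum_{j\in\Z}(-u)^{j^2}\Big)^\sigma,$$
where $\sigma=(r+1)/2$ for $A_r$, $\sigma=2\lfloor r/2\rfloor$ for $D_r$, and $\sigma=4,7,8$ for $E_6,E_7,E_8$.
\end{lemma}
\begin{proof}
We have $\chi(S_\rho)=0$ and $\chi(F_1)=\chi(\kappa)=1+r$. The fixed locus of $-1\in\G_m$ on $F_1$ is $F_{1/2}$. Define $\sigma$ by $\chi(F_{1/2})=1+r-2\sigma$. For odd $e$, the group $\mu_e$ acts trivially on $F_{e/2}=F_{1/2}$, so $\chi(c_{h/2,e})=-2\sigma$. For even $e$, it acts on $F_{e/2}=F_1$ through $\{\pm1\}$, so $\chi(c_{h/2,e})=-\sigma$. The formula now follows from \eqref{macdonald} with $h=2$ and $y_1=y_2$.

It remains to compute $\sigma$. For $A_r$, the variety $F_{1/2}$ is empty. In the other cases exactly one variable has odd weight. Setting it to zero, we see that $F_{1/2}$ is the Milnor fiber of a plane curve singularity, of some Milnor number $r'$, so that $2\sigma=r+r'$. We have $r'=r-2$ for $D_r$ with $r$ odd, $r'=2$ for $E_6$, and $r'=r$ otherwise.
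\end{proof}

\section{Applications to the poles of motivic zeta functions}\label{app}
We keep the notation of Subsection \ref{setup}. The zeta function of $X^{[n]}$ is formed with $\omega^{[n]}$.

\subsection{Nodal degenerations}
\begin{theorem}\label{nodes}
Suppose that all singular points of $X_0$ are nodes, and let $I$ be the set of indices $i$ for which $k_i$ is odd. For every $n\geq1$, the set of poles of $Z_{X^{[n]}}$ is
$$\Big\{-\frac12\sum_{i\in I}k_ij_i^2\ \Big|\ j\in\Z^I,\ \sum_{i\in I}j_i^2\leq n\Big\}.$$
\end{theorem}
\begin{proof}
By Theorem \ref{typeA}, the series of a node is $1$ for even $m$. For odd $m$ it is
$$\Theta_{f,m}(u)=\sum_{j\in\Z}(-1)^j\,\LL^{j^2+(j-mj^2)/2}\,u^{j^2}.$$
Put $s(j)=-\frac12\sum_{i\in I}k_ij_i^2$. By Theorem \ref{factor}, the coefficient of $T^d$ in $Z_{X^{[n]}}$ is $[\widetilde X_0^{[n]}]$ for even $d$. For odd $d$ it is
$$\sum_{j\in\Z^I,\ |j|^2\leq n}(-1)^{\sum_ij_i}\,\LL^{|j|^2+\frac12\sum_ij_i+d\,s(j)}\,\big[\widetilde X_0^{[n-|j|^2]}\big].$$
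Thus Lemma \ref{poles} applies with $H=2$, and every pole is of the form $s(j)$ with $|j|^2\leq n$.

Since $k_i$ is odd for $i\in I$, we have $\sum_ij_i\equiv2s(j)\bmod2$. Hence all terms with a given value $s(j)=s$ have the same sign. Their Poincar\'e polynomials cannot cancel, so $s$ is a pole.
\end{proof}

\begin{corollary}\label{squares}
Suppose that $\cX$ is regular and that $X_0$ has $\nu\geq1$ nodes and no other singularities. The poles of $Z_X$ are $0$ and $-1/2$. The poles of $Z_{X^{[n]}}$ are the numbers $-j/2$ such that $0\leq j\leq n$ and $j$ is a sum of $\nu$ squares of integers.

In particular, some sum of $n$ poles of $Z_X$ fails to be a pole of $Z_{X^{[n]}}$ exactly in the following cases: $\nu=1$ and $n\geq2$; $\nu=2$ and $n\geq3$; $\nu=3$ and $n\geq7$.
\end{corollary}
\begin{proof}
Regularity means that all $k_i$ equal $1$. The smallest positive integers that are not sums of one, two and three squares are $2$, $3$ and $7$. By Lagrange's theorem, every positive integer is a sum of four squares.
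\end{proof}

The hypotheses hold for the quartic $F+tF'=0$ in $\mathbb P^3_R$, whenever $F=0$ is a complex quartic surface with exactly $\nu$ singular points, all nodes, and $F'$ is a quartic form that does not vanish at them. This answers Pagano's question in the negative. The case $\nu=1$ includes every singular fiber of a general pencil of quartics.

\subsection{Other rational double points}
\begin{theorem}\label{ade}
Suppose that $X_0$ has one singular point and that $k_1=1$. Let $\Lambda$ be the root lattice of the singularity. The poles of $Z_X$ are $0$ and $-1/h$, and every pole of $Z_{X^{[n]}}$ belongs to the set
$$\Big\{-\frac{|\beta|^2}{2h}\ \Big|\ \beta\in\Lambda,\ |\beta|^2\leq2n\Big\}.$$
All elements of this set are poles if the type is $A_1$, $A_2$, $D_r$, $E_6$, $E_7$, $E_8$, or $A_r$ with $r\geq7$ odd.
\end{theorem}
\begin{proof}
Let $\theta_{d,j}$ be the coefficient of $u^j$ in $\Theta_{f_1,d}$. By Theorem \ref{factor} and Lemma \ref{period}, Lemma \ref{poles} applies with $H=h$ and
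$$a_{-j/h,\,d}=\theta_{d,j}\,[\widetilde X_0^{[n-j]}]\qquad(0\leq j\leq n).$$
We have $\theta_{1,0}=1$ and $\theta_{1,1}=-\kappa$, which settles the case $n=1$.

In type $A$, the inclusion follows from Theorem \ref{typeA}. The lattices of types $D$ and $E$ contain four orthogonal roots, so $|\beta|^2/2$ takes all non-negative integer values, and the inclusion holds for them as well.

For types $D$ and $E$, and for $A_r$ with $r\geq7$ odd, we have $\sigma\geq4$ in Lemma \ref{euler}. Then $(-1)^j\chi(\theta_{h/2,j})$ counts the representations of $j$ as a sum of $\sigma$ squares. It is positive, so $-j/h$ is a pole.

Type $A_1$ is covered by Corollary \ref{squares}. For $A_2$, every $\beta\in\Lambda_3$ satisfies $\beta_i\equiv c+bi\bmod3$ for some $b,c\in\Z/3$, and then $|\beta|^2/2\equiv b^2\bmod3$. The value of $\varepsilon(\beta)$ is $1$, $-1$ or $0$ for $b=0$, $1$ or $2$, respectively. So the non-zero signs are constant on vectors of a given length, and at least one of $\varepsilon(\beta)$ and $\varepsilon(-\beta)$ is non-zero. By Theorem \ref{typeA}, $\chi(\theta_{1,j})\neq0$ whenever $2j=|\beta|^2$.
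\end{proof}

Thus cancellation also occurs for type $A_2$, at $j=2$, and for type $A_3$, at $j=14$. For the types $A_r$ not listed in the theorem, Theorem \ref{typeA} gives the zeta functions explicitly, but we have not decided whether the inclusion is always an equality.

\subsection{The Hilbert square}\label{square}
Let $\cX$ be regular with one node in $X_0$, and let $d$ be odd. Then
$$c_{d,1}=-(1+\LL)\LL^{(1-d)/2},\qquad c_{d,2}=-\LL^{1-d}.$$
The candidate pole $-1$ of $Z_{X^{[2]}}$ receives two contributions. The symmetric square of $c_{d,1}$ is $\LL^{2-d}$, and $\LL c_{d,2}=-\LL^{2-d}$. They cancel, and we are left with
\begin{equation}\label{two}
\int_{X^{[2]}(d)}|\omega^{[2]}|=[\widetilde X_0^{[2]}]-(1+\LL)\LL^{(1-d)/2}[\widetilde X_0].
\end{equation}
Here are the two checks announced in the introduction.

First, the trace formula of Nicaise and Sebag \cite[Corollary 5.5]{NS} says that the Euler characteristic of $\int_W|\eta|$ is the trace of the monodromy on $H^*(W)$. The monodromy acts as a reflection on the $24$-dimensional space $H^*(X)$. Its trace on $H^*(X^{[2]})\cong\Sym^2H^*(X)\oplus H^*(X)$ is therefore $(22^2+24)/2+22=276$. Formula \eqref{two} gives $324-2\cdot24=276$. Omitting the quotient by $\mu_2$ in Theorem \ref{product} would preserve the third pole, but would give the value $277$.

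Second, the cancellation can be seen directly over $\F_q((t))$, with $q$ odd, for the singularity $xy+z^2=t^d$. Sum over the four quadratic \'etale algebras, as in the proof of Lemma \ref{plane}, and normalize the measure so that residue discs have mass $1$. The split algebra contributes $\frac12(1+q)^2q^{1-d}$ to the term proportional to $q^{-d}$, and the unramified field contributes $-\frac12(1+q^2)q^{1-d}$. Over the two ramified fields, the affine quadric has $q^2+q$ and $q^2-q$ points, and the contributions are $0$ and $-q^{2-d}$. The sum of the four terms is zero.

\begin{thebibliography}{99}

\bibitem{Ba} V.~Batyrev. Non-Archimedean integrals and stringy Euler numbers of log-terminal pairs. \emph{J. Eur. Math. Soc.}, 1:5--33, 1999.

\bibitem{Bh} M.~Bhargava. Mass formulae for extensions of local fields, and conjectures on the density of number field discriminants. \emph{Int. Math. Res. Not.}, Art. ID rnm052, 2007.

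\bibitem{Ed} B.~Edixhoven. N\'eron models and tame ramification. \emph{Compositio Math.}, 81:291--306, 1992.

\bibitem{Fo} J.~Fogarty. Algebraic families on an algebraic surface. \emph{Amer. J. Math.}, 90:511--521, 1968.

\bibitem{Go} L.~G\"ottsche. On the motive of the Hilbert scheme of points on a surface. \emph{Math. Res. Lett.}, 8:613--627, 2001.

\bibitem{GLM1} S.~Gusein-Zade, I.~Luengo, and A.~Melle-Hern\'andez. A power structure over the Grothendieck ring of varieties. \emph{Math. Res. Lett.}, 11:49--57, 2004.

\bibitem{GLM2} S.~Gusein-Zade, I.~Luengo, and A.~Melle-Hern\'andez. On the power structure over the Grothendieck ring of varieties and its applications. \emph{Proc. Steklov Inst. Math.}, 258:53--64, 2007.

\bibitem{GNS} \'A.~Gyenge, A.~N\'emethi, and B.~Szendr\H{o}i. Euler characteristics of Hilbert schemes of points on simple surface singularities. arXiv:1512.06848.

\bibitem{HN} L.~H. Halle and J.~Nicaise. Motivic zeta functions of degenerating Calabi--Yau varieties. \emph{Math. Ann.}, 370:1277--1320, 2018.

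\bibitem{Ha1} A.~Hartmann. On rational points of varieties over local fields having a model with tame quotient singularities. \emph{Doc. Math.}, 19, 2014.

\bibitem{Ha2} A.~Hartmann. Equivariant motivic integration on formal schemes and the motivic zeta function. \emph{Comm. Algebra}, 47, 2019.

\bibitem{LS} F.~Loeser and J.~Sebag. Motivic integration on smooth rigid varieties and invariants of degenerations. \emph{Duke Math. J.}, 119:315--344, 2003.

\bibitem{Lo} E.~Looijenga. Motivic measures. \emph{Ast\'erisque}, 276:267--297, 2002.

\bibitem{Ma} I.~G. Macdonald. Affine root systems and Dedekind's $\eta$-function. \emph{Invent. Math.}, 15:91--143, 1972.

\bibitem{Na} H.~Nakajima. Euler numbers of Hilbert schemes of points on simple surface singularities and quantum dimensions of standard modules of quantum affine algebras. arXiv:2001.03834.

\bibitem{NS} J.~Nicaise and J.~Sebag. Motivic Serre invariants, ramification, and the analytic Milnor fiber. \emph{Invent. Math.}, 168:133--173, 2007.

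\bibitem{Pa} L.~Pagano. Motivic zeta function of the Hilbert schemes of points on a surface. arXiv:2012.07026.

\bibitem{Te} M.~Temkin. Functorial desingularization of quasi-excellent schemes in characteristic zero: the nonembedded case. \emph{Duke Math. J.}, 161:2207--2254, 2012.

\bibitem{To} Y.~Toda. S-duality for surfaces with $A_n$-type singularities. arXiv:1312.2300.

\bibitem{WY} M.~M. Wood and T.~Yasuda. Mass formulas for local Galois representations and quotient singularities I: a comparison of counting functions. \emph{Int. Math. Res. Not.}, 12590--12619, 2015.

\end{thebibliography}
\end{document}
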